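# Scaling Laws for Spectator Effects during Leptogenesis in the Strong Washout Regime

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical examples have shown that partially equilibrated spectators enhance the asymmetry from strong washout Leptogenesis, by up to 50% for a thermal and by up to two orders of magnitude for a vanishing initial abundance of sterile neutrinos. We solve the relativistic single-flavour fluid equations in the limit of large washout strength $K$, for an arbitrary network of spectator reactions, and find that the enhancement does not saturate. For spectator rates $\propto T$, its maximum grows as $K^{2/3}$ for every non-thermal initial abundance and as $\ln K$ for the thermal one. Both coefficients are obtained analytically. Strong washout removes the dependence on the initial abundance if and only if the slowest spectator rate is at least $2/3$ of the Hubble rate at $T=M_1$. With a non-renormalisable spectator reaction, the efficiency can tend to a non-zero constant for non-thermal initial conditions. For thermal ones it can reach, but not exceed, the order $K^{-2/3}$.

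## 1 Introduction

In Leptogenesis [1], a heavy sterile neutrino $N_1$ generates an asymmetry in lepton and Higgs doublets, which Standard Model (SM) reactions then share with spectator fields [2–4]. When each of these reactions is either negligible or in equilibrium, strong washout leads to an efficiency of order $1/(K\ln K)$ that does not depend on the initial abundance of $N_1$ [5].

Garbrecht and Schwaller [6] showed that partially equilibrated spectators hide part of the asymmetry from washout (see also Ref. [7]). For a thermal initial abundance they found enhancements of up to 50%. They also suggested that non-thermal initial conditions, or non-renormalisable spectator reactions, should give larger effects. Garbrecht, Klose and Tamarit [8] derived the fluid equations needed for the relativistic regime. For a vanishing initial abundance, they found a sign flip and an enhancement by up to two orders of magnitude. Garbrecht and Wang [9] added $\Delta L=2$ scatterings and applied the effect to the neutrino mass bound. Related ways of protecting an asymmetry rely on right-handed electrons [10], on conserved primordial charges [11] or on long-lived scalars [12].

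The results on partial equilibration in Refs. [6,8,9] are numerical and concern particular sets of reactions. They leave open how the effect scales with $K$, whether it saturates, and when the initial abundance matters. We answer these questions analytically within the equations of Ref. [8]. The results are summarised in Table 1.

| Spectator reactions | Thermal initial abundance | Any other initial abundance |
|---|---|---|
| Fully equilibrated [5] | $1/(K\ln K)$ | $1/(K\ln K)$ |
| Any network with rates $\propto T$, optimal $M_1$ | $1/K$ | $K^{-1/3}/\ln K$ |
| One reaction with optimal rate $\omega(T)$ | $K^{-2/3}$ | $K^0$ |

*Table 1: Order of magnitude of the efficiency at large $K$. The last two rows are derived in this work.*

The powers of $K^{1/3}$ have a simple origin. The sterile neutrinos thermalise at $z=M_1/T\sim1/K$, and an asymmetry is generated while they do so. However, lepton-number violation by relativistic neutrinos is suppressed by $z^2$, as is familiar from low-scale Leptogenesis [13–15]. This asymmetry therefore lasts until $z\sim K^{-1/3}$, and the spectators can collect it during the whole interval.

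The paper is organised in the following way. Section 2 recalls the fluid equations. In Section 3, we reduce a general spectator network to a set of hidden charges. The scaling laws for rates $\propto T$ are derived in Section 4, with the error estimates given in Appendix A. They are applied to $b$-quark Yukawa interactions and weak sphalerons in Section 5. Section 6 treats non-renormalisable reactions, and we conclude in Section 7.

## 2 Fluid Equations for Leptogenesis

We consider hierarchical sterile neutrinos and a single lepton flavour $\ell$. The washout strength $K$ is the vacuum width of $N_1$ divided by the Hubble rate at $z=1$, and $\varepsilon$ is the vacuum decay asymmetry. With $Y_0=Y^{\rm eq}_{N1}(0)$, we define

$$
\delta=\frac{Y_{N1}-Y_{N1}^{\rm eq}}{Y_0},\quad
\Delta=-\frac{Y_{B-L}}{\varepsilon Y_0},\quad
y_N=-\frac{Y_{N1\,\rm odd}}{\varepsilon Y_0},\quad
x=\frac{Y_\ell+\frac12Y_H}{\varepsilon Y_0},
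$$

where $Y_{N1\,\rm odd}$ is the helicity asymmetry of $N_1$. The efficiency is $\kappa=\Delta(\infty)$. Equations (13)–(15) of Ref. [8] then read

$$
\delta'=-\Gamma\delta-\frac{\mathcal I'}{\mathcal I_0},\qquad
y_N'=-\Gamma y_N+\eta\tilde\Gamma x,\qquad
\Delta'=J\equiv S+\tilde\Gamma y_N-\eta\Gamma x. \tag{1}
$$

Primes on functions denote $d/dz$, the source is $S=\rho\,\Gamma\delta$, and

$$
\Gamma=\frac K2(\gamma_{\rm C}+\gamma_{\rm V}),\quad
\tilde\Gamma=\frac K2(\gamma_{\rm C}-\gamma_{\rm V}),\quad
\rho=\frac{\mathcal K}{\mathcal I}\,\frac{2\gamma_{\rm C}\gamma_{\rm V}}{z^2(\gamma_{\rm C}+\gamma_{\rm V})},\quad
\eta=\frac{6\mathcal J}{\pi^2}. \tag{2}
$$

In terms of $f_{\rm F}=1/(e^u+1)$, the thermal integrals are

$$
\{\mathcal I,\mathcal J,\mathcal K\}=\int_z^\infty du\,u\sqrt{u^2-z^2}\;\{f_{\rm F},\;f_{\rm F}(1-f_{\rm F}),\;uf_{\rm F}\}. \tag{3}
$$

At $z=0$ one has $\mathcal I_0=3\zeta(3)/2$, $\mathcal K_0=7\pi^4/120$ and $\eta=1$. For small $z$, $\mathcal I'\simeq-z\ln2$ and $\eta'=O(z)$.

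The lepton-number conserving and violating rates $\gamma_{\rm C,V}(z)$ depend on SM parameters only. We assume that they are continuous and positive for $z>0$, with

$$
\gamma_{\rm C}\to a>0,\quad \gamma_{\rm V}/z^2\to b>0\quad(z\to0),\qquad
\gamma_{\rm C,V}/z\to1\quad(z\to\infty). \tag{4}
$$

The small-$z$ limits are those obtained when thermal masses are included [13,14]. We keep $a$ and $b$ as parameters. Note that $\rho_0\equiv\rho(0)=2b\,\mathcal K_0/\mathcal I_0$.

We write $A\lesssim B$ when $A/B$ is bounded independently of $K$ and $z$, and $A\asymp B$ when this holds both ways. The symbol $\alpha$ stands for unspecified positive constants, and $o(1)$ refers to $K\to\infty$. With $\gamma_{\min}=\min(\gamma_{\rm C},\gamma_{\rm V})$, Eqs. (2)–(4) give

$$
\Gamma\asymp K(1+z),\quad
\gamma_{\min}\asymp\frac{z^2}{1+z},\quad
\eta\asymp(1+z)^{3/2}e^{-z},\quad
|\mathcal I'|\asymp|\eta'|\asymp\frac{z\eta}{1+z},\quad
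\rho\asymp1. \tag{5}
$$

At $z=0$, all asymmetries vanish and $Y_{N1}=\xi_0Y_0$. Integrating the first of Eqs. (1), we find

$$
S=S_{\rm th}+(\xi_0-1)\,\rho\,\Gamma e^{-\int_0^z\Gamma},\qquad
S_{\rm th}=\frac{\rho\,\Gamma}{\mathcal I_0}\int_0^zdu\,|\mathcal I'(u)|\,e^{-\int_u^z\Gamma}.
$$

By linearity, the efficiency splits in the same way,

$$
\kappa=\kappa_{\rm th}+(\xi_0-1)\,\kappa_{\rm ini}. \tag{6}
$$

The integral in $S_{\rm th}$ is dominated by $z-u\lesssim1/\Gamma$, so that

$$
0\le S_{\rm th}\lesssim\frac{z\eta}{1+z},\qquad
S_{\rm th}=\frac{\rho\,|\mathcal I'|}{\mathcal I_0}\,[1+o(1)]\quad\text{for }z\ge K^{-2/3}. \tag{7}
$$

For fully equilibrated spectators, $x=c_\infty\Delta$ with a constant $c_\infty$. In that case $\kappa_{\rm ini}$ is exponentially small, and the efficiency takes the well-known form [5] (see also Appendix A.4)

$$
\kappa_{\rm eq}=\frac{C_0}{c_\infty K\ln K}\,[1+o(1)],\qquad C_0=\frac{\pi^2}{9\zeta(3)}\approx0.912. \tag{8}
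$$

We measure the enhancement by $\mathcal R=|\kappa|/\kappa_{\rm eq}$.

## 3 Hidden Charges for General Spectator Processes

We collect the charges that are not fixed by fully equilibrated reactions in a vector $q$. The corresponding chemical potentials are $\Theta q$, where the inverse susceptibility $\Theta$ is symmetric and positive definite. The reactions of $N_1$ change $q$ along a vector $\nu$, and the $i$-th spectator reaction changes it along $\nu_i$. Detailed balance then implies

$$
q'=\nu J-\sum_i\gamma_i\,\nu_i\nu_i^{t}\Theta q,\qquad x=\nu^{t}\Theta q,\qquad\Delta=\beta^{t}q. \tag{9}
$$

Here $\beta^t\nu=1$, and $\beta^t\nu_i=0$ because the spectators conserve $B-L$. Yukawa and sphaleron rates are proportional to $T$ when running is neglected. The $\gamma_i\ge0$ are then constants that scale as $1/M_1$.

In terms of $\Theta^{1/2}q$, the relaxation matrix is symmetric and non-negative. Its spectral decomposition gives

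$$
x(z)=\int_0^zdu\,G(z-u)J(u),\qquad G(t)=c_\infty+\sum_{l=1}^rd_l\,e^{-\omega_lt}, \tag{10}
$$

with $d_l>0$ and $0<\omega_1<\dots<\omega_r$. We have $c_\infty>0$, since the null vector $\Theta^{-1/2}\beta$ has unit overlap with $\Theta^{1/2}\nu$. When the spectator reactions are switched off, $x=c\Delta$ with $c=G(0)$.

We now use the partial-fraction synthesis known from electric circuits [16]. The Laplace transform $\hat G(s)$ has $r+1$ simple poles with positive residues. It therefore has one zero $s=-\lambda_k$ between each pair of neighbouring poles, so that $0<\lambda_1<\omega_1<\dots<\lambda_r<\omega_r$. Consequently,

$$
\frac1{s\hat G(s)}=\frac1c\prod_l\frac{s+\omega_l}{s+\lambda_l}=\frac1c+\sum_k\frac{\chi_k\lambda_k}{s+\lambda_k}, \tag{11}
$$

$$
\chi_k=\frac{\omega_k-\lambda_k}{c\lambda_k}\prod_{l\ne k}\frac{\omega_l-\lambda_k}{\lambda_l-\lambda_k}>0. \tag{12}
$$

Since $\hat\Delta=\hat x/(s\hat G)$, we may write $\Delta=y+\sum_kh_k$, where $y=x/c$ is the exposed charge and the $h_k$ are hidden charges. They obey

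$$
\begin{aligned}
y'&=S+\tilde\Gamma y_N-c\eta\Gamma y-\sum_k\lambda_k(c\chi_ky-h_k),\\
y_N'&=-\Gamma y_N+c\eta\tilde\Gamma y,\\
h_k'&=\lambda_k(c\chi_ky-h_k).
\end{aligned} \tag{13}
$$

This reduction is exact. The $\lambda_k$ are the rates at which the hidden charges leak while washout keeps $x$ at zero. They scale as $\lambda_k=T_k/M_1$, which defines the temperatures $T_k$, whereas the $\chi_k$ do not depend on $M_1$. In full equilibrium, the hidden fraction of $B-L$ is $f=c_\infty\sum_k\chi_k=1-c_\infty/c$.

Because $\Gamma-|\tilde\Gamma|=K\gamma_{\min}$, Eqs. (13) imply

$$
\Big(|y|+|y_N|+\sum_k|h_k|\Big)'\le|S|-m\,(|y|+|y_N|),\qquad m=K\gamma_{\min}\min(1,c\eta). \tag{14}
$$

This inequality holds for either sign of $\tilde\Gamma$.

## 4 Partial Equilibration of Renormalisable Interactions during Leptogenesis

We fix a network and allow any $M_1$ for which $\omega_r\le\Lambda$, where $\Lambda$ is an arbitrary constant. All estimates in this Section are uniform over that range of masses.

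Let $P(z)$, $P_N(z)$ and $P_k(z)$ be the values of $\Delta(\infty)$ that result from one unit of $y$, $y_N$ or $h_k$, respectively, inserted at the time $z$. By Eq. (14), these survival fractions have modulus at most one. The efficiency is

$$
\kappa=\int_0^\infty dz\,S(z)P(z). \tag{15}
$$

A charge inserted at $z\ll1$ passes through two stages. First, the fast lepton-number conserving reactions establish $y_N=x$. The generalised lepton number $y+y_N$ of Ref. [8] then equals $x/\bar c$, where $\bar c=c/(1+c)$, and it decays at the rate $2\bar cbKz^2$. The time integral of $x$ is therefore $\bar c\,z_{\rm w}\Phi(z/z_{\rm w})$, with

$$
z_{\rm w}=\Big(\frac{3}{2\bar cbK}\Big)^{1/3},\qquad\Phi(u)=e^{u^3}\int_u^\infty dv\,e^{-v^3}. \tag{16}
$$

The hidden charge $h_k$ collects $\chi_k\lambda_k$ times this integral.

Second, the hidden charges leak until washout ends. This happens at the largest root $z_{\rm f}$ of $w(z)=1$, where

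$$
w\equiv c\eta\Gamma,\qquad e^{z_{\rm f}}\asymp K(\ln K)^{5/2}. \tag{17}
$$

A fraction $A_ke^{-\lambda_kz_{\rm f}}$ of $h_k$ survives this stage. Writing $\Gamma_{\rm E}$ for Euler's Gamma function, we define

$$
\mathcal F_0=\sum_{\lambda_k\le3/4}\chi_k\lambda_kA_k\,e^{-\lambda_kz_{\rm f}},\qquad
A_k=\Gamma_{\rm E}(1+\lambda_k)\prod_l\frac{\Gamma_{\rm E}(1+\lambda_l-\lambda_k)\,\Gamma_{\rm E}(1+\omega_l)}{\Gamma_{\rm E}(1+\lambda_l)\,\Gamma_{\rm E}(1+\omega_l-\lambda_k)}. \tag{18}
$$

The $A_k$ are positive and of order one, and they tend to one for slow spectators. The cut at $3/4$ is a matter of convenience, as faster modes only contribute to the error terms.

Appendix A turns this two-stage picture into a controlled estimate. It shows that, uniformly for $z\le z_*\equiv1/\ln K$,

$$
P(z)=\bar c\,z_{\rm w}\,\Phi(z/z_{\rm w})\,\Big\{\mathcal F_0\,[1+o(1)]+O(K^{-3/4})\Big\}. \tag{19}
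$$

To obtain $\kappa_{\rm ini}$, we average $\rho P$ with the weight $\Gamma\exp(-\int_0^z\Gamma)$. This weight is normalised to one, and the part at $z>K^{-2/3}$ is of size $e^{-\alpha K^{1/3}}$. We may thus set $\rho=\rho_0$ and $\Phi=\Phi(0)=\Gamma_{\rm E}(4/3)$, which yields our main result

$$
\boxed{\;\kappa_{\rm ini}=C_1\,(\bar cb)^{2/3}K^{-1/3}\,\mathcal F_0\,[1+o(1)]+O(K^{-13/12})\;} \tag{20}
$$

with

$$
C_1=2\Big(\frac32\Big)^{1/3}\Gamma_{\rm E}\Big(\frac43\Big)\frac{\mathcal K_0}{\mathcal I_0}\approx6.44.
$$

For $\kappa_{\rm th}$, Eq. (7) gives $S_{\rm th}\simeq\rho_0z\ln2/\mathcal I_0$ at small $z$. Since $\Phi(u)\simeq1/(3u^2)$ for large $u$,

$$
\int_0^{z_*}dz\,z\,z_{\rm w}\Phi(z/z_{\rm w})=z_{\rm w}^3\Big[\frac13\ln\frac{z_*}{z_{\rm w}}+O(1)\Big]=\frac{z_{\rm w}^3\ln K}{9}\,[1+o(1)].
$$

We insert $\bar cz_{\rm w}^3\rho_0=3\mathcal K_0/(\mathcal I_0K)$ and use the bound on the region $z>z_*$ from Appendix A.4. The result is

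$$
\kappa_{\rm th}=C_2\,\mathcal F_0\,\frac{\ln K}{K}\,[1+o(1)]+O\Big(\frac{\ln\ln K}{K\ln K}\Big),\qquad
C_2=\frac{\mathcal K_0\ln2}{3\mathcal I_0^2}\approx0.404. \tag{21}
$$

The constant $b$ cancels here because it enters the source and the washout in the same way.

Consider first a fixed mass $M_1$. For $\lambda_1<3/4$, Eqs. (17), (18) and (20) give

$$
\frac{\kappa_{\rm ini}}{\kappa_{\rm eq}}\asymp K^{2/3-\lambda_1}(\ln K)^{1-5\lambda_1/2}, \tag{22}
$$

while for larger $\lambda_1$ the ratio is $O(K^{-1/12}\ln K)$. Hence **the dependence on the initial abundance disappears at large $K$ if and only if $\lambda_1\ge2/3$**. For $M_1>\frac32T_1$ and $\xi_0\neq1$, it instead dominates the asymmetry, whose sign is then that of $\xi_0-1$. This accounts for the sign flip at $\xi_0=0$ seen in Ref. [8].

Next, we optimise over $M_1$. The product $z_{\rm f}\mathcal F_0$ is small unless $\lambda_1z_{\rm f}$ is of order one or below, and in that case all $A_k\to1$. Its maximum therefore tends to $\Xi/c_\infty$, where

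$$
\Xi=c_\infty\max_{\theta>0}\sum_k\chi_k\,\theta T_k\,e^{-\theta T_k}. \tag{23}
$$

The optimal mass is $M_1=z_{\rm f}/\theta$, evaluated at the maximising $\theta$. One has $0<\Xi\le f/e$, with equality for a single hidden charge. Dividing Eqs. (20) and (21) by Eq. (8), we arrive at

$$
\max_{M_1}\mathcal R=[1+o(1)]\times
\begin{cases}
\dfrac{C_1}{C_0}\,|1-\xi_0|\;\Xi\;(\bar cbK)^{2/3}, & \xi_0\ne1,\\[3mm]
\dfrac{C_2}{C_0}\;\Xi\,\ln K, & \xi_0=1,
\end{cases} \tag{24}
$$

where $C_1/C_0\approx7.06$ and $C_2/C_0\approx0.443$. The enhancement is unbounded for every network with at least one hidden charge.

## 5 Partial Equilibration of $b$-Quark Yukawa Interactions and Weak Sphalerons

We now turn to the network studied numerically in Refs. [6,8,9], where top-quark Yukawa interactions and strong sphalerons are in equilibrium. Let $y_\perp$ and $y_{\rm d}$ be the yields $Y_{\ell\perp}$ and $Y_{\Delta\rm down}$ of Ref. [6], normalised like $\Delta$. Inserting the last conversion matrix of Section 5 of that reference into its kinetic equations, we obtain

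$$
x=\frac{15}{23}\Delta-y_\perp-\frac{12}{23}y_{\rm d},\qquad
y_\perp'=-\omega_{\rm ws}\Big(y_\perp-\frac\Delta{15}\Big),\qquad
y_{\rm d}'=-\omega_b\Big(y_{\rm d}-\frac\Delta{10}\Big). \tag{25}
$$

Here $\omega_{\rm ws}=\frac58T_{\rm ws}/M_1$ and $\omega_b=\frac{40}{23}T_b/M_1$. We use the values $T_{\rm ws}=1.8\times10^{12}$ GeV and $T_b=4.2\times10^{12}$ GeV from Ref. [6]. The kernel is

$$
G(t)=\frac8{15}+\frac1{15}e^{-\omega_{\rm ws}t}+\frac6{115}e^{-\omega_bt}, \tag{26}
$$

so that $c=15/23$, $\bar c=15/38$ and $f=41/225$. The $\lambda_k$ are the roots of

$$
\lambda^2-\Big(\frac{202}{225}\omega_{\rm ws}+\frac{23}{25}\omega_b\Big)\lambda+\frac{184}{225}\omega_{\rm ws}\omega_b=0.
$$

Together with Eq. (12), this gives

$$
T_1\approx1.0\times10^{12}\,{\rm GeV},\quad\chi_1\approx0.214,\qquad
T_2\approx6.7\times10^{12}\,{\rm GeV},\quad\chi_2\approx0.128. \tag{27}
$$

For this network, the initial abundance thus matters at large $K$ when $M_1>1.5\times10^{12}$ GeV.

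The sum in Eq. (23) stays between $0.079$ and $0.082$ for $0.2\lesssim\theta T_1\lesssim1$. The two reactions therefore produce a broad plateau, which extends over $M_1\approx(1\text{–}5)\,z_{\rm f}\times10^{12}$ GeV. With $\Xi\approx0.044$, Eq. (24) becomes

$$
\max_{M_1}\mathcal R\simeq0.17\,(bK)^{2/3}\quad(\xi_0=0),\qquad
\max_{M_1}\mathcal R\simeq0.019\,\ln K\quad(\xi_0=1). \tag{28}
$$

The first expression equals $17$ for $bK=10^3$ and $77$ for $bK=10^4$. This is the order of magnitude reported in Ref. [8]. The second has such a small coefficient that it does not dominate the subleading terms at any realistic $K$. It should be read as a statement about the limit, not as a numerical estimate.

## 6 Decoupling of Non-Renormalisable Interactions during Leptogenesis

We now allow a single reaction to have an arbitrary rate $\omega(z)\ge0$. All other reactions are taken to be in equilibrium or negligible until washout has ended. Equation (9) then gives $x=c_\infty\Delta+(c-c_\infty)v$ with $v'=J-\omega v$. It follows that $h=\Delta-x/c$ obeys the last of Eqs. (13), with $\chi=1/c_\infty-1/c$ and $\lambda(z)=c_\infty\omega(z)/c$. Equations (13)–(15) thus remain valid.

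We first show that, for every choice of $\lambda(z)$,

$$
|\kappa_{\rm ini}|\le\sup_z\rho,\qquad|\kappa_{\rm th}|\lesssim K^{-2/3}. \tag{29}
$$

The first bound follows from $|P|\le1$. For the second, the source at $z<z_{\rm w}$ contributes at most $\int_0^{z_{\rm w}}S_{\rm th}\,dz\lesssim z_{\rm w}^2\asymp K^{-2/3}$.

For the remainder, let $S_{\rm th}$ be switched on at some $z_1\ge z_{\rm w}$, and let $U$ be the largest of $|x|$, $|y_N|/\eta$ and $|h|/\chi$. Depending on which of the three is largest, Eqs. (13) give

$$
U'\le c\,(S_{\rm th}-K\eta\gamma_{\min}U),\qquad
U'\le-(K\gamma_{\min}-|\eta'|/\eta)\,U,\qquad\text{or}\qquad U'\le0.
$$

By Eq. (5), $K\gamma_{\min}>|\eta'|/\eta$ for $z\ge z_{\rm w}$ and large $K$. Using Eq. (7), we conclude that

$$
U\le\sup_{z\ge z_1}\frac{S_{\rm th}}{K\eta\gamma_{\min}}\lesssim\frac1{Kz_1}. \tag{30}
$$

Since $|\Delta|\le U/c_\infty$, the choice $z_1=z_{\rm w}$ completes the derivation of Eq. (29).

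Both orders are attained by the reactions proposed in Ref. [6], whose rates are $\propto T^n$, provided that $n>2$. For these we write $\lambda=z_{\rm d}^{\,n-2}/z^{n-1}$, where $z_{\rm d}$ is the time of decoupling. We now show that

$$
P(z)\to P_*=\frac f{1+c_\infty}\qquad\text{when}\quad\frac z{z_{\rm d}}\to0,\quad\frac{z_{\rm d}}{z_{\rm w}}\to0,\quad Kz_{\rm d}\to\infty. \tag{31}
$$

Let $z_2=\sqrt{z_{\rm d}z_{\rm w}}$. Setting $\gamma_{\rm V}=0$ and $\eta=1$ before $z_2$ changes the coefficients of Eqs. (13) by $O(Kz^2)$. By Eq. (14), it changes the solution by $O(Kz_2^3)\to0$.

The simplified system conserves $y+y_N+h=1$. For any $\lambda(z)$, it has the stationary state $x=y_N=h/\chi=c_\infty/(1+c_\infty)$, in which $h=P_*$. Let $\mathcal E$ be the quadratic form $cy^2+y_N^2+h^2/\chi$, evaluated on the deviation from this state. It satisfies

$$
\mathcal E'=-K\gamma_{\rm C}(x-y_N)^2-2\lambda\chi\,(x-h/\chi)^2\le-\alpha\min(K,\lambda)\,\mathcal E.
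$$

The integral of $\min(K,\lambda)$ over $[z_3,2z_3]$ diverges for any $z_3$ with $\max(z,1/K)\ll z_3\ll z_{\rm d}$. Hence $h(z_2)\to P_*$. After $z_2$, the total exchange between $h$ and $y$ is of order $\int_{z_2}^\infty\lambda\,dz\asymp(z_{\rm d}/z_2)^{n-2}\to0$. Meanwhile, the exposed charge is reduced by a factor $e^{-\alpha K}$. This establishes Eq. (31).

The weight defining $\kappa_{\rm ini}$ is concentrated at $z\sim1/K$, and $\kappa_{\rm th}\to0$ by Eq. (29). We therefore find

$$
\boxed{\;\kappa\to(\xi_0-1)\,\frac{2b\,\mathcal K_0}{\mathcal I_0}\,\frac f{1+c_\infty}\qquad\text{for}\quad K^{-1}\ll z_{\rm d}\ll K^{-1/3}.\;} \tag{32}
$$

This limit depends neither on $K$ nor on the precise strength of the operator. For example, a reaction with the quantum numbers of the $b$-quark Yukawa coupling has $c=15/23$ and $c_\infty=3/5$, which gives $P_*=1/20$.

For a thermal initial abundance, we choose $z_{\rm d}=\vartheta z_{\rm w}$. By Eq. (31), there is a fixed $\vartheta>0$ such that $P\ge P_*/2$ for $z\le\vartheta z_{\rm d}$ and all large $K$. We also fix a constant $z_0>0$ with $\tilde\Gamma\ge0$ on $[0,z_0]$, and split the source into three parts.

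- The source before $\vartheta z_{\rm d}$ contributes at least $\alpha K^{-2/3}$, by Eq. (7).
- The source between $\vartheta z_{\rm d}$ and $z_0$ leaves $h(z_0)\ge0$, because all off-diagonal coefficients in Eqs. (13) are non-negative there. All charges it leaves at $z_0$ are $O(K^{-2/3})$, by the estimates leading to Eq. (29). Since $\int_{z_0}^\infty\lambda\,dz\to0$ and the exposed charge is washed out, this part contributes $h(z_0)+o(K^{-2/3})$.
- The source after $z_0$ contributes $O(1/K)$, by Eq. (30).

Together with Eq. (29), we obtain

$$
\kappa_{\rm th}\asymp K^{-2/3}\qquad\text{for}\quad z_{\rm d}=\vartheta z_{\rm w}. \tag{33}
$$

## 7 Discussion and Conclusions

Our findings can be summarised as follows:

- Any network of spectator reactions with rates $\propto T$ enters the calculation only through $c$ and the pairs $(\chi_k,\lambda_k)$. Equations (20) and (21) give the strong washout asymmetry in terms of these.
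- The enhancements found in Refs. [6,8] are not upper limits of the fluid equations. The largest enhancement grows as $\ln K$ for thermal and as $K^{2/3}$ for non-thermal initial conditions.
- A large $K$ does not by itself ensure independence of the initial abundance. The condition for this is $\lambda_1\ge2/3$.
- The expectation of Ref. [6] concerning non-renormalisable reactions is confirmed. They raise the attainable enhancement to the orders $K^{1/3}\ln K$ and $K\ln K$, and no temperature dependence of a single reaction can do better.

Several limitations point to further work:

- The results are asymptotic, and we have not compared them with numerical solutions. The parameters $z_{\rm w}$ and $1/z_{\rm f}$ decrease slowly with $K$, so that corrections can be sizeable at $K\sim10^2$–$10^3$. In the relativistic regime, the momentum-averaged equations are themselves accurate only up to factors of order one [8].
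- As in Refs. [6,8], we have omitted flavour decoherence [7] and $\Delta L=2$ scatterings. The latter matter at large $K$ and $M_1$ [9] and can remove part of the hidden charge after its release. Perturbativity also limits $K$ at a given $M_1$.
- We have started the evolution at $z=0$ in a radiation-dominated Universe. Equations (20) and (32) only require a starting time $z_{\rm i}\ll z_{\rm w}$ or $z_{\rm i}\ll z_{\rm d}$, respectively. A later start, or thermalisation of $N_1$ during reheating, needs a separate calculation.

Within these limits, a prediction of the sign and size of the asymmetry for $M_1>\frac32T_1$ requires the initial abundance of $N_1$ as an input, however strong the washout.

## Appendix A: Estimates for the Survival Fractions

### A.1 General bounds

For $S=0$, the combination $Py+P_Ny_N+\sum_kP_kh_k$ is constant along solutions of Eqs. (13). Therefore

$$
P'=wP-c\eta\tilde\Gamma P_N+c\sum_k\chi_k\lambda_k(P-P_k),\qquad
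P_k(z)=\lambda_k\int_z^\infty du\,e^{-\lambda_k(u-z)}P(u), \tag{A1}
$$

with $P,P_k\to1$ for $z\to\infty$. We define $\mathcal F(z)=\sum_k\chi_k\lambda_kP_k(z)$ and $\sigma=\sum_k\chi_k\lambda_k$, so that $|\mathcal F|\le\sigma\lesssim1$.

Let $(g,g_N)(u)$ solve the first two of Eqs. (13) with $S=h_k=0$, starting from $(1,0)$ at $u=z$. As in Eq. (14),

$$
|g|+|g_N|\le E(u)\equiv e^{-\int_z^um}.
$$

Moreover, $(Pg+P_Ng_N)'=-c\mathcal Fg$. For every $Z>z$ this gives

$$
P(z)=(Pg+P_Ng_N)(Z)+c\int_z^Zdu\,g(u)\,\mathcal F(u). \tag{A2}
$$

We take $Z=z+1$. By Eq. (5), $m(u)\asymp Ku^2$ for $u\le2$, and $m(u)\asymp w(z)$ on $[z,z+1]$ for $z\ge1$. With $\bar{\mathcal F}=\sup_{u\le2}|\mathcal F(u)|$, it follows that

$$
|P(z)|\lesssim e^{-\alpha K}+\tau(z)\bar{\mathcal F},\qquad\tau(z)=\min\Big(K^{-1/3},\frac1{Kz^2}\Big),\qquad z\le1, \tag{A3}
$$

$$
|P(z)|\lesssim e^{-\alpha w}+\frac1w\sup_{[z,z+1]}|\mathcal F|\lesssim\frac1w,\qquad z\ge1. \tag{A4}
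$$

Now set $t=z-z_{\rm f}$. For $z\ge1$ we have $w\asymp Kz^{5/2}e^{-z}$, and hence

$$
\frac1w\lesssim(1+|t|)^{5/2}e^{t}\quad(t\le0),\qquad w\lesssim(1+t)^{5/2}e^{-t}\quad(t\ge0). \tag{A5}
$$

At fixed $t$, Eq. (4) gives $w\to e^{-t}$ and $\tilde\Gamma/\Gamma\to0$.

### A.2 Freeze-out

Let $p(t)$ and $p_k(t)$ solve Eqs. (A1) with $w=e^{-t}$ and $\tilde\Gamma=0$. We insert the series $p=\sum_{j\ge0}b_je^{-jt}$ with $b_0=1$. Using Eq. (11), we find

$$
b_j=-\frac{b_{j-1}}j\prod_l\frac{j+\lambda_l}{j+\omega_l},\qquad
p(t)={}_rF_r\big(1+\lambda_1,\dots,1+\lambda_r;\,1+\omega_1,\dots,1+\omega_r;\,-e^{-t}\big).
$$

The Mellin transform of this function is [17]

$$
\int_{-\infty}^\infty dt\,e^{-st}p(t)=\Gamma_{\rm E}(s)\prod_l\frac{\Gamma_{\rm E}(1+\lambda_l-s)\,\Gamma_{\rm E}(1+\omega_l)}{\Gamma_{\rm E}(1+\lambda_l)\,\Gamma_{\rm E}(1+\omega_l-s)},\qquad0<s<1+\lambda_1.
$$

Thus $\lambda_k\int dt\,e^{-\lambda_kt}p(t)=A_k$, with $A_k$ as in Eq. (18).

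The differences $P-p$ and $P_k-p_k$ satisfy the same equations as $p$ and $p_k$, with the additional term $(w-e^{-t})P-c\eta\tilde\Gamma P_N$. Evolving the homogeneous system backwards in time cannot increase the largest modulus among its components. Therefore

$$
|P(z_{\rm f}+t)-p(t)|\le\int_t^\infty dv\,\Big(|w-e^{-v}|+w\,\frac{|\tilde\Gamma|}{\Gamma}\Big),
$$

where $w$, $\Gamma$ and $\tilde\Gamma$ are evaluated at $z_{\rm f}+v$. The right-hand side does not involve the spectator rates. It tends to zero at fixed $t$, and for $t\ge0$ it is $\lesssim(1+t)^{5/2}e^{-t}$. For $t\le0$, Eqs. (A4) and (A5) bound $P$, and hence also its limit $p$, by a multiple of $(1+|t|)^{5/2}e^t$. Dominated convergence then yields

$$
\lambda_k\int_2^\infty du\,e^{-\lambda_ku}P(u)=
\begin{cases}
e^{-\lambda_kz_{\rm f}}\,[A_k+o(1)], & \lambda_k\le3/4,\\
O(e^{-3z_{\rm f}/4})=O(K^{-3/4}), & \lambda_k>3/4.
\end{cases} \tag{A6}
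$$

By Eqs. (A3) and (A4), $\int_0^2|P|\,dz\lesssim K^{-2/3}\bar{\mathcal F}+1/K$. We insert this bound and Eq. (A6) into the expression for $P_k$ in Eq. (A1). This gives $\bar{\mathcal F}\lesssim\mathcal F_0+K^{-3/4}+K^{-2/3}\bar{\mathcal F}$, and the last term can be moved to the left. Using also $\lambda e^{-\lambda z_{\rm f}}\le1/z_{\rm f}$, we obtain

$$
\bar{\mathcal F}\lesssim\mathcal F_0+K^{-3/4}\lesssim\frac1{\ln K},\qquad
\mathcal F(z)=\mathcal F_0\,[1+o(1)]+O(K^{-3/4})\quad\text{for }z\le2z_*. \tag{A7}
$$

### A.3 Early times

Let $z\le z_*$ and $z\le u\le2z_*$. The combinations $X=g+g_N$ and $D=g_N-c\eta g$ satisfy exactly

$$
\begin{aligned}
X'&=-K\gamma_{\rm V}(g_N+c\eta g)-c\sigma g,\\
D'&=-\Gamma(1+c\eta)D-c\eta K\gamma_{\rm V}(g-g_N)+c\,(c\eta\sigma-\eta')\,g.
\end{aligned}
$$

In this range, $\Gamma\ge aK/3$ and $m\ll K$, while the last two terms in $D'$ are $\lesssim(Ku^2+1)E$. Hence

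$$
|D(u)|\lesssim e^{-aK(u-z)/3}+(z_*^2+1/K)\,E(u). \tag{A8}
$$

Substituting $g=(X-D)/(1+c\eta)$ and $g_N=D+c\eta g$ in the equation for $X$, we find

$$
X'=-\frac{3u^2}{z_{\rm w}^3}X+R,\qquad|R|\lesssim Ku^2\big(|D|+o(1)E\big)+E.
$$

Since $m\asymp Ku^2$, we have $\int Ku^2E\,du\lesssim1$ and $\int E\,du\lesssim\tau(z)$. With Eq. (A8), this shows that $\int|R|\,du=o(1)$. The solution is

$$
X(u)=e^{-(u^3-z^3)/z_{\rm w}^3}+\int_z^udv\,R(v)\,e^{-(u^3-v^3)/z_{\rm w}^3}.
$$

We integrate it over $u$ and use that $z_{\rm w}\Phi(z/z_{\rm w})\asymp\tau(z)$, where $\tau$ is non-increasing. The term containing $R$ then contributes $o(\tau(z))$. Equation (A8) also gives $\int|D|\,du=o(\tau(z))$, because $\tau(z)\ge(\ln K)^2/K$ for large $K$. Therefore

$$
c\int_z^{2z_*}du\,g(u)=\bar c\,z_{\rm w}\Phi(z/z_{\rm w})\,[1+o(1)],\qquad\int_z^{2z_*}du\,|g(u)|\lesssim\tau(z).
$$

Finally, we use Eq. (A2) with $Z=2z_*$. The boundary term is at most $e^{-\alpha Kz_*^3}$, which is smaller than any power of $1/K$. Together with Eq. (A7), this proves Eq. (19).

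### A.4 The thermal source at late times

For $z_*\le z\le1$, Eqs. (7), (A3) and (A7) bound the contribution to $\kappa_{\rm th}$ by

$$
\frac{\bar{\mathcal F}}{K}\ln\frac1{z_*}+e^{-\alpha K}\lesssim\frac{\ln\ln K}{K\ln K}.
$$

For $z\ge1$, we have $S_{\rm th}\lesssim w/(Kz)$. By Eq. (A5), the region $z>z_{\rm f}$ and the term $e^{-\alpha w}$ in Eq. (A4) each contribute $O(1/(Kz_{\rm f}))$.

For the other term in Eq. (A4), we set $\tilde\lambda_k=\min(\lambda_k,3/4)$. Equations (A1), (A4) and (A5) give $|P_k(z)|\lesssim e^{-\tilde\lambda_k(z_{\rm f}-z)}$ for $1\le z\le z_{\rm f}+1$. Splitting the integral at $z_{\rm f}/2$, we find

$$
\frac{\lambda_k}K\int_1^{z_{\rm f}}\frac{dz}z\,e^{-\tilde\lambda_k(z_{\rm f}-z)}
\lesssim\frac1K\Big(\lambda_ke^{-\tilde\lambda_kz_{\rm f}/2}\ln z_{\rm f}+\frac1{z_{\rm f}}\Big)
\lesssim\frac{\ln z_{\rm f}}{Kz_{\rm f}}.
$$

These bounds give the error term in Eq. (21).

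For fully equilibrated spectators, there are no hidden charges and $c=c_\infty$. Equations (A3) and (A4) then confine the integral (15) to $t=O(1)$. There, $P\to\exp(-e^{-t})$ and $S_{\rm th}\simeq C_0e^{-t}/(c_\infty Kz_{\rm f})$. Integration over $t$ reproduces Eq. (8).

## References

[1] M. Fukugita and T. Yanagida, "Baryogenesis Without Grand Unification," Phys. Lett. B **174** (1986) 45.

[2] R. Barbieri, P. Creminelli, A. Strumia and N. Tetradis, "Baryogenesis through leptogenesis," Nucl. Phys. B **575** (2000) 61 [hep-ph/9911315].

[3] W. Buchmüller and M. Plümacher, "Spectator processes and baryogenesis," Phys. Lett. B **511** (2001) 74 [hep-ph/0104189].

[4] E. Nardi, Y. Nir, J. Racker and E. Roulet, "On Higgs and sphaleron effects during the leptogenesis era," JHEP **0601** (2006) 068 [hep-ph/0512052].

[5] W. Buchmüller, P. Di Bari and M. Plümacher, "Leptogenesis for pedestrians," Annals Phys. **315** (2005) 305 [hep-ph/0401240].

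[6] B. Garbrecht and P. Schwaller, "Spectator Effects during Leptogenesis in the Strong Washout Regime," arXiv:1404.2915.

[7] M. Beneke, B. Garbrecht, C. Fidler, M. Herranen and P. Schwaller, "Flavoured Leptogenesis in the CTP Formalism," Nucl. Phys. B **843** (2011) 177 [arXiv:1007.4783].

[8] B. Garbrecht, P. Klose and C. Tamarit, "Relativistic and spectator effects in leptogenesis with heavy sterile neutrinos," arXiv:1904.09956.

[9] B. Garbrecht and E. Wang, "The Neutrino Mass Bound from Leptogenesis Revisited," arXiv:2411.09765.

[10] J. M. Cline, K. Kainulainen and K. A. Olive, "Protecting the primordial baryon asymmetry from erasure by sphalerons," Phys. Rev. D **49** (1994) 6394 [hep-ph/9401208].

[11] V. Domcke, K. Kamada, K. Mukaida, K. Schmitz and M. Yamada, "Wash-In Leptogenesis," arXiv:2011.09347.

[12] K. Fridell, M. Malinský and J. Perez-Soler, "Smuggling baryon asymmetry through strong washout," arXiv:2611.21741.

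[13] T. Hambye and D. Teresi, "Higgs doublet decay as the origin of the baryon asymmetry," Phys. Rev. Lett. **117** (2016) 091801 [arXiv:1606.00017].

[14] J. Ghiglieri and M. Laine, "GeV-scale hot sterile neutrino oscillations: a derivation of evolution equations," JHEP **1705** (2017) 132 [arXiv:1703.06087].

[15] P. Hernández, J. López-Pavón, N. Rius and S. Sandner, "Bounds on right-handed neutrino parameters from observable leptogenesis," arXiv:2207.01651.

[16] R. M. Foster, "A Reactance Theorem," Bell Syst. Tech. J. **3** (1924) 259.

[17] NIST Digital Library of Mathematical Functions, Section 16.5 (Mellin–Barnes representation of ${}_pF_q$).
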